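\documentclass[11pt]{amsart}
\usepackage[top=4cm, bottom=4cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Similarity to contraction semigroups and the Kreiss condition]
{On similarity to contraction semigroups\\ and a dimension-free Kreiss theorem}
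\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dimension-free form of the Kreiss matrix theorem, valid in every
von Neumann algebra with a faithful normal tracial state. An operator with Kreiss
constant $K$ becomes a contraction after a similarity $S$ with
$\|S\|_2\|S^{-1}\|_2\le 32K/\pi$, and a parallel statement holds for semigroup
generators. The similarity does not increase the norms in the commutant, so
commuting operators and semigroups can be made contractive simultaneously.
We also characterize the semigroups which are similar to contraction semigroups
by an affiliated operator. The exponent $2$ is optimal, even for bounded,
holomorphic and immediately compact semigroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $H$ be a Hilbert space. Sz.-Nagy proved in \cite{Nagy} that a compact power
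bounded operator on $H$ is similar to a contraction, and asked whether
compactness can be dropped. The subsequent history consists largely of
counterexamples. Foguel \cite{Foguel} showed that power boundedness does not
suffice, and Pisier \cite{Pisier97} that polynomial boundedness does not
suffice either. Pisier also found two commuting operators which are similar to
contractions separately but not jointly \cite{Pisier98}.

For $C_0$-semigroups the situation is worse. After the examples of Packel
\cite{Packel}, Chernoff \cite{Chernoff} and Le Merdy \cite{LeMerdy}, it was
shown by Oliva-Maza and Tomilov \cite{OT1}, by means of tensor products, that
even a nilpotent and immediately compact semigroup need not be similar to a
contraction semigroup. Their paper also contains a semigroup version of
Pisier's commuting pair. As stressed in \cite{OT2}, very few sufficient
conditions are known, and one would particularly like to have conditions on the
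resolvent of the generator.

In finite dimensions there is a classical condition of this kind. An operator
$T\in\LL(H)$ is called a \emph{Kreiss operator} if $r(T)\le1$ and
\[
K(T):=\sup_{|\lambda|>1}(|\lambda|-1)\|(\lambda-T)^{-1}\|
=\sup_{z\in\DD}(1-|z|)\|(I-zT)^{-1}\|<\infty .
\]
Let $\mathcal C(T)$ be the similarity constant of $T$, that is, the infimum of
$\|S\|\|S^{-1}\|$ over all invertible $S$ with $\|STS^{-1}\|\le1$. Clearly,
\[
K(T)\le\sup_{k\ge0}\|T^k\|\le\mathcal C(T).
\]
The Kreiss matrix theorem \cite{Kreiss62}, see also \cite{Kreiss59}, says that
on $n\times n$ matrices, with $n$ fixed, each of these three quantities controls
the other two. It is a basic tool in the stability theory of difference schemes
and of systems of PDE, and its dependence on $n$ has been studied in depth.
Following LeVeque and Trefethen \cite{LT}, Spijker \cite{Spijker} obtained the
optimal bound $\|T^k\|\le e\,nK(T)$. Vitse \cite{Vitse} proved that
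\begin{equation}\label{vitse}
\|p(T)\|\le\frac{16}{\pi}\,nK(T)\|p\|_\infty
\end{equation}
for all polynomials $p$. Combined with Bourgain's theorem \cite{Bourgain}, this
bounds $\mathcal C(T)$ by a multiple of $(nK(T))^4\log(n+1)$. The dependence on
$n$ persists when $K(T)$ is kept fixed \cite{MS,STW,Nikolski}, and in infinite
dimensions Kreiss operators need not be power bounded; see \cite{Arnold} for
recent results on their growth.

The aim of this paper is to show that the factor $n$ is just the trace of the
identity. If the size of a similarity is measured by the normalized trace, then
the Kreiss theorem holds with an absolute constant. It then extends to all
algebras carrying a finite trace, and to commuting families. In that setting
Sz.-Nagy's problem, its semigroup version and the joint similarity problem all
have positive answers, provided that unbounded similarities are admitted.

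\subsection{A dimension-free Kreiss theorem}

Throughout, $\M\subset\LL(H)$ is a von Neumann algebra with a faithful normal
tracial state $\tau$, and $\Mt$ is the algebra of closed densely defined
operators affiliated with $\M$. We write $\|X\|_p=\tau(|X|^p)^{1/p}$ and
\[
\kappa:=32/\pi<10.2 .
\]
Examples of $\M$ include the matrix algebras and their countable direct sums,
the algebra of convolution operators on $\ell^2(G)$ for a discrete group $G$,
and algebras of ergodic (say, random or quasi-periodic) operators on
$\ell^2(\ZZ^d)$. The main result reads as follows.

\begin{theorem}\label{main}
Let $T\in\M$ be a Kreiss operator. Then there is a positive invertible
$S\in\Mt$ such that
\begin{itemize}
\item[(i)] $\|STS^{-1}\|\le1$;
\item[(ii)] $\tau(S^2)\le\kappa K(T)$ and $\tau(S^{-2})\le\kappa K(T)$;
\item[(iii)] $\|SXS^{-1}\|\le\|X\|$ for every $X\in\M$ commuting with $T$.
\end{itemize}
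If $r(T)<1$, then one may take for $S^2$ the positive solution $P$ of
\[
P\Big(\sum_{k\ge0}T^kT^{*k}\Big)P=\sum_{k\ge0}T^{*k}T^k .
\]
\end{theorem}

To our knowledge, this is new already for matrices. There it gives a similarity
to a contraction with
\begin{equation}\label{frob}
\|S\|\|S^{-1}\|\le\|S\|_{\rm F}\|S^{-1}\|_{\rm F}\le\kappa\,nK(T),
\end{equation}
where $\|\cdot\|_{\rm F}$ is the Frobenius norm. Thus the optimal order $nK(T)$,
known for the powers of $T$, holds for the similarity constant, and even for
the Frobenius condition number. Moreover, the growth in $n$ is always confined to
a small part of the space.

\begin{corollary}\label{cut}
Let $T\in\M$ be a Kreiss operator and let $\varepsilon\in(0,1)$. Then there is a
projection $q\in\M$ with $\tau(I-q)\le\varepsilon$ such that
\[
\mathcal C(qT|_{qH})\le\frac{21K(T)}{\varepsilon}
\qquad\text{and}\qquad
\|q\,p(T)\,q\|\le\frac{21K(T)}{\varepsilon}\,\|p\|_\infty
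\]
for all polynomials $p$.
\end{corollary}

In particular, every $n\times n$ Kreiss matrix has a compression of codimension
at most $\varepsilon n$ whose similarity constant is bounded independently of
$n$.

Earlier positive results in finite von Neumann algebras concern similarity to
unitaries. Bounded groups in $\M$ are unitarizable within $\M$ by a theorem of
Vasilescu and Zsid\'o \cite{VZ}, see also \cite[Section 13]{PR}. Cassier and
Fack \cite{CF} proved that a power bounded operator in $\M$ is similar to a
unitary if none of its nonzero orbits tends to zero. Theorem~\ref{main} makes no
assumption on the orbits, and does not require power boundedness.

\subsection{Semigroups and joint similarity}

We say that $A\in\Mt$ satisfies the \emph{Kreiss condition} if
$\CC^+\subset\rho(A)$ and
\[
K(A):=\sup_{\lambda\in\CC^+}\Real\lambda\,\|(\lambda-A)^{-1}\|<\infty .
\]
This is the Hille--Yosida condition for the first power of the resolvent only.
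It holds, with $K(A)\le\sup_{t\ge0}\|T(t)\|$, for the generator of every bounded
$C_0$-semigroup $\mathcal T=(T(t))_{t\ge0}\subset\M$. The letters $A$ and $A_j$
are reserved for this half-plane setting.

\begin{theorem}\label{semigroup}
Let $A\in\Mt$ satisfy the Kreiss condition. Then there is a positive invertible
$S\in\Mt$ with $\tau(S^{\pm2})\le\kappa(K(A)+1)$ such that $SAS^{-1}$ generates
a contraction $C_0$-semigroup $(U(t))_{t\ge0}$. If $A$ generates a
$C_0$-semigroup $(T(t))_{t\ge0}$, then $ST(t)S^{-1}=U(t)$ for all $t\ge0$.
\end{theorem}

A weighted version of the argument gives conditions which are both necessary
and sufficient. They correspond to the three conditions in the Kreiss matrix
theorem.

\begin{theorem}\label{char}
Let $\mathcal T=(T(t))_{t\ge0}\subset\M$ be a $C_0$-semigroup whose generator $A$
satisfies $\CC^+\subset\rho(A)$. The following are equivalent.
\begin{itemize}
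\item[(i)] There is an invertible $S\in\Mt$ such that $(ST(t)S^{-1})_{t\ge0}$ is
a contraction semigroup.
\item[(ii)] For each $\varepsilon>0$ there is a projection $q\in\M$ such that
$\tau(I-q)<\varepsilon$ and $\sup_{t\ge0}\|qT(t)q\|<\infty$.
\item[(iii)] For each $\varepsilon>0$ there is a projection $q\in\M$ such that
$\tau(I-q)<\varepsilon$ and
$\sup_{\lambda\in\CC^+}\Real\lambda\,\|q(\lambda-A)^{-1}q\|<\infty$.
\end{itemize}
The same equivalences hold for the powers of any $T\in\M$ with $r(T)\le1$, the
supremum in \textup{(iii)} being replaced by
$\sup_{z\in\DD}(1-|z|)\|q(I-zT)^{-1}q\|$.
\end{theorem}

Property (iii) in Theorem~\ref{main} allows one to treat commuting operators one
at a time.

\begin{theorem}\label{joint}
Let $T_1,\dots,T_d\in\M$ be commuting Kreiss operators. Then there is an
invertible $S\in\Mt$ such that $\|ST_jS^{-1}\|\le1$ for $1\le j\le d$, and
\[
\|S\|_{2/d}\,\|S^{-1}\|_{2/d}\le\kappa^d\prod_{j=1}^dK(T_j).
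\]
Likewise, $d$ commuting $C_0$-semigroups in $\M$ whose generators $A_j$ satisfy
the Kreiss condition are jointly similar to contraction semigroups, with the
same bound and $K(A_j)+1$ in place of $K(T_j)$.
\end{theorem}

This should be compared with the counterexamples in \cite{Pisier98} and
\cite[Theorem 1.2(ii)]{OT1}. For commuting power bounded matrices the existence
of a joint similarity is due to Clou\^atre and Mbacke \cite{CM}.
Theorem~\ref{joint} bounds its condition number by
$(\kappa n)^d\prod_jK(T_j)$.

\subsection{Sharpness and the method}

The similarities above cannot be bounded in general, and the $L^2$-estimate is
the right substitute.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] The constant $\kappa$ in Theorem~\ref{main} and in \eqref{frob} cannot
be replaced by any number smaller than $e$.
\item[(ii)] For every $p>2$ there exist $(\M,\tau)$ and a bounded holomorphic,
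immediately compact $C_0$-semigroup $(T(t))_{t\ge0}\subset\M$ such that no
invertible $S\in\Mt$ with $\|S\|_p\|S^{-1}\|_p<\infty$ makes
$(ST(t)S^{-1})_{t\ge0}$ a contraction semigroup.
\end{itemize}
\end{theorem}

We do not know the best value of $\kappa$, nor whether the exponent $2/d$ in
Theorem~\ref{joint} is optimal for $d\ge2$. We also emphasize that the trace is
essential: no new criterion for bounded similarity of arbitrary semigroups in
$\LL(H)$ is claimed.

The proof of Theorem~\ref{main} has two independent parts. In
Section~\ref{symbols} we show that the Kreiss condition provides an integrable
symbol for the Hankel matrix $(T^{i+j})$. This is an operator-valued version of
Vitse's approach to \eqref{vitse}, which combines Nevanlinna--Pick interpolation
with an estimate of Bonsall and Walsh \cite{BW}; the trace takes the place of
the degree. In Section~\ref{balanced} we consider the similarity which makes
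the two Gramians of $T$ equal. It is the balancing transformation of systems
theory \cite{Moore}, and it is known to produce a contraction \cite{PS}. The new
point is that its $L^2$-norm is controlled by the $L^1$-norm of \emph{any}
symbol.

\subsection{Notation}

We denote by $\LL(H)$ the bounded operators on $H$, by $r(T)$ the spectral
radius, and by $\rho(A)$ the resolvent set. The symbols $\DD$, $\TT$ and $\CC^+$
stand for the open unit disc, the unit circle and the open right half-plane. The
normalized Lebesgue measures on $\TT$ and $\DD$ are $\mu$ and $\nu$, and
$\|p\|_\infty$ is the supremum norm over $\DD$. For $X\in\Mt$, an inequality
$\|X\|\le c$ includes the assertion that $X\in\M$.

\section{Preliminaries on finite von Neumann algebras}

We use the following standard facts, see \cite{Nelson,FK}. Readers interested
only in matrices may take $\Mt=\M=\LL(\CC^n)$ with the normalized trace.

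The set $\Mt$ is a $*$-algebra if sums and products are defined as the closures
of the usual ones. No element of $\Mt$ has a proper extension in $\Mt$. Every
injective element is invertible in $\Mt$, and its inverse is the usual one. If
$S\in\Mt$ is invertible, then $S=u|S|$ with a unitary $u\in\M$, and
\begin{equation}\label{lyap}
\|SXS^{-1}\|\le c\quad\Longleftrightarrow\quad X^*|S|^2X\le c^2|S|^2,
\qquad X\in\Mt .
\end{equation}
With convergence in measure, $\Mt$ is a complete topological $*$-algebra with a
closed positive cone. Sequences bounded in $\|\cdot\|_1$ are bounded in measure,
and convergence in $\|\cdot\|_2$ implies convergence in measure. Fatou's lemma
holds: if $0\le X_n\to X$ in measure, then $\tau(X)\le\liminf_n\tau(X_n)$.
H\"older's inequality holds for all positive exponents.

Matrices with entries in $\M$ are regarded as elements of
$\LL(\ell^2(\ZZ))\,\overline\otimes\,\M$, whose trace $\Tr$ is the sum of the
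values of $\tau$ on the diagonal. The formula
\[
\|L\|_1=\Tr\big((L^*L)^{1/2}\big)=\Tr\big((LL^*)^{1/2}\big)
\]
defines a norm. For a scalar matrix $a$ and $X\in\M$, the norm
$\|a\otimes X\|_1$ equals $\|X\|_1$ times the trace norm of $a$.

Finally, for $T\in\M$ with $r(T)\le1$ and a positive $E\in\M$, we introduce the
weighted Kreiss constant
\[
K_E(T):=\sup_{z\in\DD}(1-|z|)\|E(I-zT)^{-1}E\| .
\]
The weight is needed only for Theorem~\ref{char}. For all other results $E=I$.

\section{The Kreiss condition and integrable symbols}\label{symbols}

Let $g=(g_k)_{k\ge0}\subset\M$ be a sequence whose norms decay exponentially. By
a \emph{symbol} of $g$ we mean a function
\[
G(\zeta)=\sum_{k\ge-N}g_k\zeta^k,\qquad\zeta\in\TT,
\]
where $N\ge0$ and $g_{-N},\dots,g_{-1}\in\M$ are arbitrary. We set
\[
\gamma(g):=\inf\Big\{\int_\TT\|G(\zeta)\|_1\,d\mu(\zeta):\
G\text{ is a symbol of }g\Big\}.
\]

\begin{proposition}\label{symbolbound}
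Let $T\in\M$ satisfy $r(T)<1$, let $E\in\M$ be positive and invertible in $\M$,
and let $g_k=ET^kE$. Then $\gamma(g)\le\frac{16}{\pi}K_E(T)$.
\end{proposition}

The proof is by duality and rests on two lemmas. The first replaces an arbitrary
bounded analytic test function by one whose realization lies in $\M$ itself. It
is a form of the usual realization argument in Nevanlinna--Pick theory.

\begin{lemma}\label{realization}
Let $T$ and $E$ be as in Proposition~\ref{symbolbound}. Let
$(\Psi_k)_{k\ge0}\subset\M$, put $\Psi_k=0$ for $k<0$, and assume that the matrix
$(\Psi_{j-i})_{i,j\ge0}$ is a contraction on $\ell^2(\ZZ_+,H)$. Then there are
$a,b,c\in\M$ such that
\begin{equation}\label{abc}
a^*a+c^*c\le I,\qquad aa^*+bb^*\le I,
\end{equation}
and
\[
\sum_{k\ge0}\Psi_kET^k=\sum_{k\ge0}ca^kb\,ET^k .
\]
\end{lemma}

\begin{proof}
Let $Y=\sum_{k\ge0}\Psi_kET^k$. For $h\in H$, the matrix $(\Psi_{j-i})$ maps
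$(ET^jh)_{j\ge0}$ to $(YT^ih)_{i\ge0}$. Hence
\[
\Pi:=\sum_{i\ge0}T^{*i}(E^2-Y^*Y)T^i\ge0 .
\]
Since $\Pi-T^*\Pi T=E^2-Y^*Y$, we may define a positive invertible $Z\in\M$ by
\[
Z^2=E^2+T^*\Pi T=Y^*Y+\Pi .
\]
Put
\[
b=Z^{-1}E,\qquad b_1=Z^{-1}T^*\Pi^{1/2},\qquad
c=YZ^{-1},\qquad c_1=\Pi^{1/2}Z^{-1},
\]
and $a=b_1c_1$. Then $bb^*+b_1b_1^*=I$ and $c^*c+c_1^*c_1=I$. In particular,
$b_1$ and $c_1$ are contractions, so that $aa^*\le b_1b_1^*$ and
$a^*a\le c_1^*c_1$. This gives \eqref{abc}. Moreover,
\[
bE+aZT=Z^{-1}(E^2+T^*\Pi T)=Z .
\]
Iterating, and using $\|a\|\le1$ and $\|T^k\|\to0$, we get
$Z=\sum_{k\ge0}a^kbET^k$. It remains to note that $Y=cZ$.
\end{proof}

\begin{lemma}\label{area}
Let $a,b,c\in\M$ satisfy \eqref{abc}, and let $(g_k)_{k\ge0}\subset\M$ decay
exponentially. If $g(z):=\sum_{k\ge0}g_kz^k$ satisfies
$(1-|z|)\|g(z)\|\le K$ on $\DD$, then
\[
\Big|\sum_{k\ge0}\tau(ca^kb\,g_k)\Big|\le\frac{16}{\pi}K .
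\]
\end{lemma}

\begin{proof}
We have
\[
2(I-za)^{-3}=\sum_{k\ge0}(k+1)(k+2)a^kz^k,
\qquad
\int_\DD|z|^{2k}(1-|z|^2)\,d\nu(z)=\frac1{(k+1)(k+2)} .
\]
Integrating first over circles, we obtain
\[
\sum_{k\ge0}\tau(ca^kb\,g_k)
=2\int_\DD\tau\big(c(I-za)^{-3}b\,g(\bar z)\big)(1-|z|^2)\,d\nu(z).
\]
Since $(1-|z|^2)\|g(\bar z)\|\le2K$, the modulus of this expression is at most
\begin{equation}\label{cs}
4K\int_\DD\|c(I-za)^{-3/2}\|_2\,\|(I-za)^{-3/2}b\|_2\,d\nu(z).
\end{equation}
Write $(1-z)^{-3/2}=\sum_{k\ge0}\beta_kz^k$, where
$\beta_k=\Gamma(k+\frac32)/(\Gamma(\frac32)\,k!)$. The logarithmic convexity of
$\Gamma$ gives $\beta_k^2\le\frac4\pi(k+1)$. Also, the first inequality in
\eqref{abc} yields, by telescoping, $\sum_ka^{*k}c^*ca^k\le I$. Therefore
\[
\int_\DD\|c(I-za)^{-3/2}\|_2^2\,d\nu(z)
=\sum_{k\ge0}\frac{\beta_k^2}{k+1}\|ca^k\|_2^2\le\frac4\pi\,\tau(I)=\frac4\pi .
\]
The second inequality in \eqref{abc} gives the same bound for
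$(I-za)^{-3/2}b$. The Cauchy--Schwarz inequality applied to \eqref{cs} finishes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{symbolbound}]
Let $\mathcal N=L^\infty(\TT)\,\overline\otimes\,\M$ with the trace
$\mu\otimes\tau$. Then $\gamma(g)$ is the distance in $L^1(\mathcal N)$ from
$\sum_{k\ge0}g_k\zeta^k$ to the linear span of
$\{\zeta^kX:\ k<0,\ X\in\M\}$. By the Hahn--Banach theorem, this distance is the
value on $\sum_{k\ge0}g_k\zeta^k$ of a functional given by some
$\Psi\in\mathcal N$, $\|\Psi\|\le1$, which annihilates that span. Write
$\Psi\sim\sum_k\Psi_k\zeta^{-k}$ with $\Psi_k\in\M$. Then $\Psi_k=0$ for $k<0$,
and
\[
\gamma(g)=\sum_{k\ge0}\tau(\Psi_kET^kE).
\]
The matrix $(\Psi_{j-i})_{i,j\ge0}$ is a compression of $\Psi$ acting on
$L^2(\TT,H)$, so it is a contraction. By Lemma~\ref{realization},
$\gamma(g)=\sum_{k\ge0}\tau(ca^kb\,g_k)$ for some $a,b,c$ satisfying
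\eqref{abc}. Since $g(z)=E(I-zT)^{-1}E$, Lemma~\ref{area} applies with
$K=K_E(T)$.
\end{proof}

\begin{remark}
If $G$ is a symbol of $(T^k)_{k\ge0}$, then
$p(T)=\int_\TT p(\bar\zeta)G(\zeta)\,d\mu(\zeta)$. Applying
Proposition~\ref{symbolbound} to $rT$ and letting $r\uparrow1$, we get
$\|p(T)\|_1\le\frac{16}\pi K(T)\|p\|_\infty$ for every Kreiss operator $T\in\M$.
Thus \eqref{vitse} remains true, with the same constant, when the operator norm
of $p(T)$ is replaced by its trace norm.
\end{remark}

\section{Balanced similarities}\label{balanced}

For a positive $m\times m$ matrix $\mathcal X$ over $\M$, $m\ge2$, let
$\mathcal X'$ be obtained from $\mathcal X$ by deleting the first row and the
first column, and put
\[
\delta(\mathcal X):=\Tr(\mathcal X^{1/2})-\Tr\big((\mathcal X')^{1/2}\big).
\]
The next lemma is akin to the strong subadditivity of trace functions studied in
\cite{AHP}.

\begin{lemma}\label{monotone}
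If $0\le\mathcal X\le\mathcal Y$, then
$\delta(\mathcal X)\le\delta(\mathcal Y)$.
\end{lemma}

\begin{proof}
For a positive invertible $\mathcal Z$ one has
\[
\langle\mathcal Z^{-1}x,x\rangle
=\sup_y\big(2\Real\langle x,y\rangle-\langle\mathcal Zy,y\rangle\big).
\]
Restricting the supremum to vectors $y$ with first coordinate zero, we get
$\mathcal Z^{-1}\ge0\oplus(\mathcal Z')^{-1}$. Apply this to $\mathcal Z+s^2$ and
use $x^{-1/2}=\frac2\pi\int_0^\infty(x+s^2)^{-1}\,ds$. It follows that
\[
\mathcal Z^{-1/2}\ge0\oplus(\mathcal Z')^{-1/2}.
\]
By continuity we may assume that $\mathcal X$ is invertible. Let
$\mathcal D=\mathcal Y-\mathcal X\ge0$ and
$\mathcal Z_t=\mathcal X+t\mathcal D$. Then, for $t\in[0,1]$,
\[
\frac{d}{dt}\,\delta(\mathcal Z_t)
=\frac12\Tr\Big(\mathcal D\big(\mathcal Z_t^{-1/2}
-0\oplus(\mathcal Z_t')^{-1/2}\big)\Big)\ge0. \qedhere
\]
\end{proof}

We use this monotonicity to compare a Hankel matrix with a translation
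invariant one. The conclusion is that deleting the first column of a Hankel
matrix lowers its trace norm by at most the $L^1$-norm of a symbol.

\begin{lemma}\label{hankel}
Let $g=(g_k)_{k\ge0}\subset\M$ decay exponentially, and let
\[
\mathcal X_m:=\Big(\sum_{i\ge0}g_{i+j}^*\,g_{i+l}\Big)_{0\le j,l<m}.
\]
Then $\liminf_{m\to\infty}\delta(\mathcal X_m)\le\gamma(g)$.
\end{lemma}

\begin{proof}
Fix a symbol $G(\zeta)=\sum_{k\ge-N}g_k\zeta^k$, and put $g_k=0$ for $k<-N$.
Let
\[
L_m=(g_{i+j})_{i\in\ZZ,\ 0\le j<m},\qquad\mathcal Y_m=L_m^*L_m .
\]
Then $\mathcal X_m\le\mathcal Y_m$. The entries of $\mathcal Y_m$ depend only on
$j-l$, so that $\mathcal Y_m'=\mathcal Y_{m-1}$. By Lemma~\ref{monotone},
\[
\delta(\mathcal X_m)\le\|L_m\|_1-\|L_{m-1}\|_1,\qquad m\ge2 .
\]
Averaging over $m$, we obtain
\begin{equation}\label{average}
\liminf_{m\to\infty}\delta(\mathcal X_m)
\le\limsup_{m\to\infty}\frac{\|L_m\|_1}{m}.
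\end{equation}
The square block of $L_m$ formed by the rows $-m<i\le0$ equals
\[
\int_\TT(\zeta^{-i-j})_{i,j}\otimes G(\zeta)\,d\mu(\zeta).
\]
The scalar matrix $(\zeta^{-i-j})_{i,j}$ has rank one and trace norm $m$. Outside
this block, each $g_k$ occurs in $L_m$ at most $|k|$ times. Consequently,
\[
\|L_m\|_1\le m\int_\TT\|G(\zeta)\|_1\,d\mu(\zeta)+\sum_{k}|k|\,\|g_k\| .
\]
Insert this into \eqref{average} and take the infimum over $G$.
\end{proof}

Now let $T\in\M$ satisfy $r(T)<1$, and let $E\in\M$ be positive and invertible
in $\M$. The Gramians
\[
W_o=\sum_{k\ge0}T^{*k}E^2T^k,\qquad W_c=\sum_{k\ge0}T^kE^2T^{*k}
\]
are positive and invertible in $\M$. The equation $PW_cP=W_o$ has the unique
positive solution
\[
P=W_c^{-1/2}\big(W_c^{1/2}W_oW_c^{1/2}\big)^{1/2}W_c^{-1/2},
\]
the geometric mean of $W_o$ and $W_c^{-1}$.

\begin{proposition}\label{stable}
In the above setting, the operator $S=P^{1/2}$ has the following properties.
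\begin{itemize}
\item[(i)] $\|STS^{-1}\|\le1$.
\item[(ii)] $\tau(EPE)\le\kappa K_E(T)$ and $\tau(EP^{-1}E)\le\kappa K_E(T)$.
\item[(iii)] If $E=I$, then $\|SXS^{-1}\|\le\|X\|$ for every $X\in\M$ commuting
with $T$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\Sigma:=SW_cS=S^{-1}W_oS^{-1}$. Suppose that $X\in\M$ satisfies
\begin{equation}\label{both}
X^*W_oX\le W_o\qquad\text{and}\qquad XW_cX^*\le W_c ,
\end{equation}
and let $Y=SXS^{-1}$. Then $Y^*\Sigma Y\le\Sigma$ and $Y\Sigma Y^*\le\Sigma$.
Thus $\Sigma^{1/2}Y\Sigma^{-1/2}$ and $\Sigma^{1/2}Y^*\Sigma^{-1/2}$ are
contractions, and
\[
\|Y\|^2=r(Y^*Y)=r\big(\Sigma^{1/2}Y^*Y\Sigma^{-1/2}\big)\le1 .
\]
Condition \eqref{both} holds for $X=T$. If $E=I$, it also holds for every
contraction $X$ commuting with $T$. This proves (i) and (iii).

To prove (ii), let $V=STS^{-1}$. From $W_o-T^*W_oT=E^2=W_c-TW_cT^*$ we get
\[
\Sigma-V^*\Sigma V=S^{-1}E^2S^{-1},\qquad\Sigma-V\Sigma V^*=SE^2S .
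\]
Taking traces,
\[
\tau(EP^{-1}E)=\tau(\Sigma)-\|\Sigma^{1/2}V\|_2^2,\qquad
\tau(EPE)=\tau(\Sigma)-\|V\Sigma^{1/2}\|_2^2 .
\]
By H\"older's inequality and the arithmetic-geometric mean inequality,
\[
2\|\Sigma^{1/2}V\Sigma^{1/2}\|_1\le\tau(\Sigma)
+\min\big\{\|\Sigma^{1/2}V\|_2^2,\ \|V\Sigma^{1/2}\|_2^2\big\}.
\]
Therefore
\begin{equation}\label{defect}
\max\{\tau(EPE),\ \tau(EP^{-1}E)\}
\le2\big(\tau(\Sigma)-\|\Sigma^{1/2}V\Sigma^{1/2}\|_1\big).
\end{equation}

We identify the right-hand side by means of Lemma~\ref{hankel}, applied to
$g_k=ET^kE$. The entries of $\mathcal X_m$ are $ET^{*j}W_oT^lE$. Since
$W_o=S\Sigma S$, we have $\mathcal X_m=R_m^*R_m$ and $\mathcal X_m'=Q_m^*Q_m$ for
the rows
\[
R_m=\Sigma^{1/2}S\,(E,TE,\dots,T^{m-1}E),\qquad
Q_m=\Sigma^{1/2}S\,(TE,\dots,T^{m-1}E).
\]
As $m\to\infty$, we have norm convergence
\[
R_mR_m^*\to\Sigma^{1/2}SW_cS\Sigma^{1/2}=\Sigma^2,\qquad
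Q_mQ_m^*\to\Sigma^{1/2}V\Sigma V^*\Sigma^{1/2}.
\]
Hence
\[
\delta(\mathcal X_m)=\tau\big((R_mR_m^*)^{1/2}\big)-\tau\big((Q_mQ_m^*)^{1/2}\big)
\longrightarrow\tau(\Sigma)-\|\Sigma^{1/2}V\Sigma^{1/2}\|_1 .
\]
By Lemma~\ref{hankel} and Proposition~\ref{symbolbound}, the right-hand side of
\eqref{defect} is at most $2\gamma(g)\le\kappa K_E(T)$.
\end{proof}

\section{Similarity to contractions for Kreiss operators}

To remove the assumption $r(T)<1$ we need a substitute for compactness. The
following lemma is of Koml\'os type, cf.\ \cite{Randri}. We include its short
proof.

\begin{lemma}\label{komlos}
Let $E\in\M$ be positive and injective, and let $(P_n)_{n\ge1}$ be positive
invertible elements of $\M$ such that
\[
\limsup_{n\to\infty}\tau(EP_nE)\le c,\qquad
\limsup_{n\to\infty}\tau(EP_n^{-1}E)\le c .
\]
Then there are $\widehat P_n\in\operatorname{conv}\{P_k:k\ge n\}$ converging in
measure to a positive invertible $P\in\Mt$ with $\tau(EPE)\le c$ and
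$\tau(EP^{-1}E)\le c$.
\end{lemma}

\begin{proof}
For positive invertible $x,y\in\M$ one has the identity
\begin{equation}\label{convex}
\frac{x^{-1}+y^{-1}}2-\Big(\frac{x+y}2\Big)^{-1}
=\frac12(x^{-1}-y^{-1})(x^{-1}+y^{-1})^{-1}(x^{-1}-y^{-1}).
\end{equation}
It shows that inversion is convex. If $x,y\ge I$, then the right-hand side is at
least $\frac14(x^{-1}-y^{-1})^2$.

Let $s_n$ be the infimum of $\tau((I+EQE)^{-1})$ over
$Q\in\operatorname{conv}\{P_k:k\ge n\}$. Then $s_n$ increases to some $s\le1$.
Choose $\widehat P_n$ in this convex hull so that, with $Y_n=E\widehat P_nE$ and
$u_n=(I+Y_n)^{-1}$, one has $\tau(u_n)\le s_n+1/n$. For $k\ge n$,
\eqref{convex} gives
\[
\tfrac14\|u_n-u_k\|_2^2\le\tfrac12\big(\tau(u_n)+\tau(u_k)\big)-s_n
\le s-s_n+1/n .
\]
So $(u_n)$ is Cauchy in measure. Since $(Y_n)$ is bounded in $\|\cdot\|_1$ and
\[
Y_n-Y_k=(I+Y_n)(u_k-u_n)(I+Y_k),
\]
the sequence $(Y_n)$ is Cauchy in measure as well. Thus
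$\widehat P_n=E^{-1}Y_nE^{-1}$ converges in measure to some $P\ge0$, and
$\tau(EPE)\le c$ by Fatou's lemma.

For $\eta>0$, the resolvent identity shows that
$(\widehat P_n+\eta)^{-1}\to(P+\eta)^{-1}$ in measure. By Fatou's lemma and the
convexity of inversion,
\[
\tau\big(E(P+\eta)^{-1}E\big)
\le\liminf_{n\to\infty}\tau(E\widehat P_n^{-1}E)\le c .
\]
If $q$ is the projection onto $\ker P$, then $\tau(EqE)\le c\eta$ for all
$\eta>0$. Hence $qE=0$, and $q=0$ because $E$ is injective. Letting
$\eta\downarrow0$, we get $\tau(EP^{-1}E)\le c$.
\end{proof}

We can now prove a weighted form of the main result.

\begin{theorem}\label{weighted}
Let $T\in\M$ satisfy $r(T)\le1$, and let $E\in\M$ be positive and injective with
$K_E(T)<\infty$. Then there is a positive invertible $S\in\Mt$ such that
\[
\|STS^{-1}\|\le1,\qquad\tau(ES^{\pm2}E)\le\kappa K_E(T).
\]
If $E=I$, then $S$ can be chosen so that, in addition,
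$\|SXS^{-1}\|\le\|X\|$ for all $X\in\M$ commuting with $T$.
\end{theorem}

\begin{proof}
Let $0<r_n\uparrow1$ with $r_n<1$. Since $1-|z|\le1-r_n|z|$, we have
$K_E(r_nT)\le K_E(T)$. If $E=I$, put $E_n=I$. Otherwise put $E_n=E+\eta_n$, where
$\eta_n>0$ is so small that
\[
K_{E_n}(r_nT)\le K_E(T)+1/n .
\]
This is possible because $(I-zr_nT)^{-1}$ is bounded on $\DD$.

Let $P_n$ be the operator which Proposition~\ref{stable} associates with $r_nT$
and $E_n$. Then $T^*P_nT\le r_n^{-2}P_n$. Since $E^2\le E_n^2$, we also have
\[
\tau(EP_n^{\pm1}E)\le\kappa\big(K_E(T)+1/n\big).
\]
Let $\widehat P_n\to P$ be given by Lemma~\ref{komlos}. As $(r_n)$ increases,
$T^*\widehat P_nT\le r_n^{-2}\widehat P_n$, and hence $T^*PT\le P$. If $E=I$ and
$X\in\M$ commutes with $T$, then $X^*P_nX\le\|X\|^2P_n$ for all $n$, and in the
same way $X^*PX\le\|X\|^2P$. By \eqref{lyap}, $S=P^{1/2}$ has the required
properties.
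\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{weighted} with $E=I$. The last assertion is
Proposition~\ref{stable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cut}]
Let $S$ be given by Theorem~\ref{main}, and put $W=STS^{-1}$. Let
$s=(2\kappa K(T)/\varepsilon)^{1/2}>1$, and let $q$ be the spectral projection of
$S$ for the interval $[1/s,s]$. Then
\[
\tau(I-q)\le s^{-2}\big(\tau(S^2)+\tau(S^{-2})\big)\le\varepsilon,
\qquad
q\,p(T)\,q=(S^{-1}q)\,p(W)\,(Sq).
\]
By von Neumann's inequality, $\|q\,p(T)\,q\|\le s^2\|p\|_\infty$. Moreover,
$S|_{qH}$ has condition number at most $s^2$ and transforms $qT|_{qH}$ into the
contraction $qW|_{qH}$. It remains to note that $2\kappa<21$.
\end{proof}

Property (iii) also gives a one-sided resolvent test for similarity to a unitary
operator.

\begin{corollary}
If the spectrum of a Kreiss operator $T\in\M$ lies in $\TT$, then the operator
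$STS^{-1}$ in Theorem~\ref{main} is unitary.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(iii), $W=STS^{-1}$ is invertible in $\M$ and
$\|W^{-k}\|\le\|T^{-k}\|$ for $k\ge1$. The Fuglede--Kadison determinant
$\Delta(X)=\exp\tau(\log|X|)$ is multiplicative on invertible elements
\cite{FuK}, and $\Delta(X)\le\|X\|$. Thus $\Delta(W)^{-k}\le\|T^{-k}\|$, and
$r(T^{-1})=1$ gives $\tau(\log|W|)\ge0$. Since $\log|W|\le0$, we conclude that
$|W|=I$.
\end{proof}

\section{Similarity to contraction semigroups and commuting families}

Let $A\in\Mt$ satisfy $\CC^+\subset\rho(A)$. Its \emph{cogenerator} is
$V=I-2(I-A)^{-1}\in\M$. The next lemma reduces the continuous statements to
discrete ones.

\begin{lemma}\label{cayley}
Let $A$ and $V$ be as above.
\begin{itemize}
\item[(i)] One has $r(V)\le1$, and for every positive $E\in\M$,
\[
K_E(V)\le\|E\|^2+\sup_{\lambda\in\CC^+}\Real\lambda\,\|E(\lambda-A)^{-1}E\| .
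\]
\item[(ii)] If $S\in\Mt$ is invertible and $\|SVS^{-1}\|\le1$, then
$B=SAS^{-1}$ generates a contraction $C_0$-semigroup $(U(t))_{t\ge0}\subset\M$.
If, moreover, $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$, then
$ST(t)S^{-1}=U(t)$ for all $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\in\DD$ put $\lambda=(1+z)/(1-z)$, so that
$\Real\lambda=(1-|z|^2)/|1-z|^2$. Then $I-zV=(1-z)(\lambda-A)(I-A)^{-1}$ is
invertible, and
\[
(I-zV)^{-1}=\frac{1}{1-z}\,I-\frac{2z}{(1-z)^2}(\lambda-A)^{-1}.
\]
Since $1-|z|\le|1-z|$ and $2|z|\le1+|z|$, this proves (i).

To prove (ii), let $W=SVS^{-1}$. Then $(I-B)^{-1}=(I-W)/2\in\M$. For $y\in H$ and
$x=(I-B)^{-1}y$ we have $(I+B)x=-Wy$, so that
$\|(I+B)x\|\le\|(I-B)x\|$. Thus $B$ is dissipative and $1\in\rho(B)$. By the
Lumer--Phillips theorem, $B$ generates a contraction $C_0$-semigroup. It lies in
$\M$, since the resolvent of $B$ does.

For $\lambda>0$ we have $S(\lambda-A)^{-1}=(\lambda-B)^{-1}S$ in $\Mt$. The
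ordinary composition $S\circ(\lambda-A)^{-1}$ is already closed. Hence
$(\lambda-A)^{-1}$ leaves $\dom S$ invariant, and
\[
S\Big(I-\frac tkA\Big)^{-k}y=\Big(I-\frac tkB\Big)^{-k}Sy,
\qquad y\in\dom S,\ t>0,\ k\ge1 .
\]
Let $k\to\infty$. By the exponential formula and the closedness of $S$, we get
$T(t)y\in\dom S$ and $ST(t)y=U(t)Sy$. Therefore $ST(t)=U(t)S$ in $\Mt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semigroup}]
By Lemma~\ref{cayley}(i), the cogenerator satisfies $K(V)\le K(A)+1$. Apply
Theorem~\ref{main} to $V$, and then Lemma~\ref{cayley}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
(i)$\Rightarrow$(ii). By the polar decomposition we may assume that $S$ is
positive. If $q_s$ is the spectral projection of $S$ for $[1/s,s]$, then
$\|q_sT(t)q_s\|\le s^2$ for all $t\ge0$. Since $S$ is injective,
$\tau(I-q_s)\to0$ as $s\to\infty$.

(ii)$\Rightarrow$(iii). The identity
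$q(\lambda-A)^{-1}q=\int_0^\infty e^{-\lambda t}qT(t)q\,dt$ holds for large
$\Real\lambda$, and so on all of $\CC^+$ by analyticity.

(iii)$\Rightarrow$(i). Write $F(\lambda)=\Real\lambda\,(\lambda-A)^{-1}$. Choose
projections $q_j\in\M$ and numbers $1\le K_1\le K_2\le\cdots$ such that
\[
\tau(I-q_j)<2^{-j},\qquad\sup_{\lambda\in\CC^+}\|q_jF(\lambda)q_j\|\le K_j .
\]
Let $f_0=0$ and $f_j=\bigwedge_{i\ge j}q_i$. Then $f_j\le q_j$ and
$\tau(I-f_j)\le2^{1-j}$, so $f_j\uparrow I$. The operator
\[
E:=\sum_{j\ge1}2^{-j}K_j^{-1}(f_j-f_{j-1})
\]
is positive and injective, and
\[
\|EF(\lambda)E\|\le\sum_{i,j\ge1}2^{-i-j}\,\frac{K_{\max\{i,j\}}}{K_iK_j}\le1,
\qquad\lambda\in\CC^+ .
\]
By Lemma~\ref{cayley}(i), $K_E(V)<\infty$. Now (i) follows from
Theorem~\ref{weighted} and Lemma~\ref{cayley}(ii).

For a single operator $T$ the proof is the same. One uses the Neumann series in
place of the Laplace transform, takes $F(z)=(1-|z|)(I-zT)^{-1}$, and applies
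Theorem~\ref{weighted} directly to $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{joint}]
Let $S_1$ be given by Theorem~\ref{main} for $T_1$, and put
$T_j'=S_1T_jS_1^{-1}$. The operators $T_j$ and $(I-zT_j)^{-1}$, $z\in\DD$,
commute with $T_1$. By Theorem~\ref{main}(iii), $T_1',\dots,T_d'$ are commuting
Kreiss operators in $\M$ with $K(T_j')\le K(T_j)$, and $\|T_1'\|\le1$.

Next apply Theorem~\ref{main} to $T_2'$. The resulting similarity $S_2$ makes
$T_2'$ a contraction. Again by (iii), it keeps $T_1'$ a contraction and does not
increase any of the Kreiss constants. After $d$ steps we obtain
$S=S_d\cdots S_1$ such that $\|ST_jS^{-1}\|\le1$ and
$\|S_j^{\pm1}\|_2^2\le\kappa K(T_j)$ for all $j$. The bound now follows from
H\"older's inequality
\[
\|S^{\pm1}\|_{2/d}\le\prod_{j=1}^d\|S_j^{\pm1}\|_2 .
\]
For commuting semigroups, apply this to their cogenerators, which commute, and
use Lemma~\ref{cayley}.
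\end{proof}

\section{When better similarities do not exist}

Both examples below are variants of known ones. The first is taken from
\cite{LT}. The second is the conditional basis construction used in
\cite{MS,LeMerdy,Nikolski}.

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Let $J$ be the nilpotent Jordan block of size $n\ge2$, and let $T=sJ$ with
$s>1$. Then
\[
K(T)\le s^{n-1}\max_{0\le x\le1}(1-x)x^{n-1}+\sum_{k=0}^{n-2}s^k
=\frac{s^{n-1}}{n}\Big(1-\frac1n\Big)^{n-1}+O(s^{n-2}).
\]
On the other hand, if $\|STS^{-1}\|\le1$, then
\[
s^{n-1}=\|T^{n-1}\|\le\|S\|\|S^{-1}\|\le n\,\|S\|_2\|S^{-1}\|_2 .
\]
Letting $s\to\infty$, we see that any admissible constant is at least
$(1-1/n)^{1-n}$. This tends to $e$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Fix $\alpha\in(1/p,1/2)$, and let $w(\theta)=|\tan(\theta/2)|^{2\alpha}$ on
$(-\pi,\pi)$. Let $H_n$ be the span of $e^{ik\theta}$, $1\le k\le n$, in
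$L^2(w\,d\theta)$. By the Helson--Szeg\H o theorem \cite{HS}, the partial sum
projections $\Pi_1,\dots,\Pi_n$ of this basis have norms at most $M$, where $M$
depends only on $\alpha$.

Define $A_ne^{ik\theta}=-2^{n+k}e^{ik\theta}$. Summation by parts gives
\[
e^{zA_n}=\sum_{k=1}^{n-1}\big(e^{-2^{n+k}z}-e^{-2^{n+k+1}z}\big)\Pi_k
+e^{-2^{2n}z}\,\Pi_n .
\]
Estimating the coefficients by the variation of $s\mapsto e^{-sz}$ on
$[2^{n+1},\infty)$, we obtain
\begin{equation}\label{holo}
\|e^{zA_n}\|\le M\,\frac{|z|}{\Real z}\,e^{-2^{n+1}\Real z},\qquad z\in\CC^+ .
\end{equation}

The function $f(\lambda)=\lambda^{i\pi/\log2}$ is bounded on $\CC^+$, and
$f(2^j)=(-1)^j$. So $f(-A_n)$ is, up to sign, the translation by $\pi$. For
$D_n(\theta)=\sum_{k=1}^ne^{ik\theta}$ we have
$|D_n(\theta)|\le\min\{n,\pi/|\theta|\}$, and $|D_n(\theta)|\ge n/2$ when
$|\theta|\le1/n$. Hence, with positive constants depending only on $\alpha$,
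\[
\|D_n\|_{H_n}^2\le c_1n^{1-2\alpha},\qquad
\|D_n(\cdot+\pi)\|_{H_n}^2\ge c_2n^{1+2\alpha}.
\]
If $S_nA_nS_n^{-1}$ is dissipative, then von Neumann's inequality for the
half-plane gives $\|S_nf(-A_n)S_n^{-1}\|\le\sup_{\CC^+}|f|$. Therefore
\begin{equation}\label{lower}
\|S_n\|\|S_n^{-1}\|\ge c_3n^{2\alpha}.
\end{equation}

Now let $n_j=2^{j^2}$, and let $\M=\bigoplus_{j\ge1}\LL(H_{n_j})$, where $\tau$
is the sum of the normalized traces with weights $2^{-j}$. By \eqref{holo},
$T(t)=\bigoplus_je^{tA_{n_j}}$ is a bounded holomorphic $C_0$-semigroup, and
$T(t)$ is compact for $t>0$. Every $S\in\Mt$ is a direct sum
$\bigoplus_jS_{n_j}$, and $\|S\|_p\ge(2^jn_j)^{-1/p}\|S_{n_j}\|$. If $S$ is
invertible and $(ST(t)S^{-1})_{t\ge0}$ is a contraction semigroup, then
\eqref{lower} yields
\[
\|S\|_p\|S^{-1}\|_p\ge c_3\,2^{-2j/p}\,n_j^{2\alpha-2/p},\qquad j\ge1 .
\]
Since $\alpha>1/p$, the right-hand side tends to infinity.
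\end{proof}

By Lemma~\ref{cayley}, the cogenerator of this semigroup is a Kreiss operator
which shows that the exponent $2$ is optimal in Theorem~\ref{main} as well.

\end{document}
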